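\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\NSym}{\operatorname{NSym}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\DI}{\mathfrak{S}^{\ast}}
\newcommand{\W}{\mathbf{W}}

\title{Dual immaculate creation operators\\ by a direct cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dual immaculate functions are quasisymmetric counterparts of the Schur
functions. Zabrocki conjectured that they arise from the constant $1$ by
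applying certain creation operators. Grinberg proved this by showing that the
$m$-th operator is a restricted multiplication by the complete homogeneous
symmetric function $h_m$.

We give a short proof of Grinberg's theorem, over any commutative ring, from
the inequalities that define the fundamental quasisymmetric functions. When a
creation operator is applied to such a function, each term leaves at most one
inequality undecided, and deciding it makes the sum telescope. The proof uses
no antipode, no shuffles and no dendriform identities.
\end{abstract}

\section{Introduction}

Berg, Bergeron, Saliola, Serrano and Zabrocki \cite{BBSSZ} built the
\emph{immaculate basis} of the algebra $\NSym$ of noncommutative symmetric
functions by means of creation operators, modelled on Bernstein's operators
for the Schur functions. The dual basis $(\DI_\alpha)$ of the algebra $\QSym$
of quasisymmetric functions consists of generating functions for tableaux.
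Zabrocki conjectured that this basis has creation operators too, namely
\[
\W_m=\sum_{\alpha}(-1)^{|\alpha|}F_{\alpha\odot(m)}R_{\omega(\alpha)}^{\perp}
\]
(the notation is explained below). The main theorem of Grinberg's paper
\cite[Theorem 5.3]{Gri} states that $\W_mf=h_m\prec f$ for all $f\in\QSym$ and
$m\geq1$. Here $h_m\prec f$ is the part of the product $h_mf$ in which the
smallest variable comes from the first factor only. On tableaux, this
operation adds a top row, and so the conjecture follows.

The proof in \cite{Gri} introduces a second restricted product and relates it
to $\prec$ through an identity involving the antipode of $\QSym$
\cite[Theorem 3.7]{Gri}. It then evaluates the second product on the
fundamental basis, and finishes with a dual-basis computation and the known
formula for the antipode of a fundamental function.

The closest earlier work to this note is that of Novelli, Thibon and Toumazet
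\cite[Section 4]{NTT}, who obtain noncommutative versions of Grinberg's
results. They write a half-shuffle of two words as an alternating sum of
shuffles \cite[Lemma 4.1]{NTT}. That sum telescopes, and our equality
\eqref{eq.key} is the counterpart of their splitting of a shuffle into two
halves. To pass from their identity to Grinberg's theorem, one needs the
shuffle rule for multiplying fundamental functions, its refinement to
half-shuffles, and a comparison of the resulting operation with the operation
$\prec$ defined on monomials.

We show that the cancellation can be seen directly on the summation indices of
the fundamental functions. This removes the second product and the antipode
from the first approach, and the words and all three transfer steps from the
second. Apart from definitions, our only input is the rule for
$R_\gamma^\perp F_\beta$, which is proved in a few lines in
Lemma~\ref{lem.skew}. The cancellation device itself is classical: it is the
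one behind the inversion theorem of Carlitz, Scoville and Vaughan \cite{CSV}
for words with restrictions on adjacent letters (see also \cite{Ges}). What we
add is the observation that it proves Grinberg's theorem by itself.

Section~\ref{sect.qsym} fixes notation. Section~\ref{sect.dualimm} recalls the
operation $\prec$ and its effect on tableaux. Section~\ref{sect.main} proves
the theorem and Zabrocki's conjecture, and Section~\ref{sect.epi} records three
by-products of the proof. No result of \cite{Gri} or \cite{NTT} is assumed.

\section{Quasisymmetric functions and skewing operators}\label{sect.qsym}

The material of this section is standard; see \cite[Chapter 5]{GR}. We fix a
commutative ring $\kk$ and work inside $\kk[[x_1,x_2,\ldots]]$. Indices of
variables are positive integers. We write $[n]=\{1,2,\ldots,n\}$, which is
empty for $n\leq0$.

Let $\Comp$ be the set of \emph{compositions}, that is, of tuples
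$\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of positive integers, including the
empty tuple $\varnothing$. Put $|\alpha|=\alpha_1+\cdots+\alpha_\ell$ and
$D(\alpha)=\{\alpha_1+\cdots+\alpha_j\mid j\in[\ell-1]\}$. The map $D$ is a
bijection from the compositions of size $n$ to the subsets of $[n-1]$. For
$|\alpha|=n$, the \emph{monomial} and \emph{fundamental} quasisymmetric
functions are
\begin{equation}\label{eq.F}
M_\alpha=\sum_{i_1<\cdots<i_\ell}x_{i_1}^{\alpha_1}\cdots
x_{i_\ell}^{\alpha_\ell},
\qquad
F_\alpha=\sum_{\substack{i_1\leq\cdots\leq i_n;\\
i_j<i_{j+1}\text{ for }j\in D(\alpha)}}x_{i_1}\cdots x_{i_n}.
\end{equation}
Each of these families is a basis of the $\kk$-algebra $\QSym$. We have
$F_\varnothing=1$, and we write $h_m=F_{(m)}$ for $m\geq1$.

\begin{definition}\label{def.comps}
Let $\beta$ be a composition of size $n$.

\textbf{(a)} Let $\omega(\beta)$ be the composition of size $n$ with
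\[
D(\omega(\beta))=\{n-j\mid j\in[n-1]\setminus D(\beta)\}.
\]
Thus $\omega$ is a size-preserving involution of $\Comp$.

\textbf{(b)} For $m\geq1$, let $\beta\odot(m)$ be the composition of size
$n+m$ with $D(\beta\odot(m))=D(\beta)$. It is obtained by adding $m$ to the
last part of $\beta$, and equals $(m)$ if $\beta=\varnothing$.

\textbf{(c)} For $0\leq r\leq n$, let $\beta^{\leq r}$ and $\beta^{>r}$ be the
compositions of sizes $r$ and $n-r$ with
\[
D(\beta^{\leq r})=\{j\in D(\beta)\mid j<r\},\qquad
D(\beta^{>r})=\{j-r\mid j\in D(\beta),\ j>r\}.
\]
\end{definition}

The coproduct $\Delta f=\sum f_{(1)}\otimes f_{(2)}$ of $f\in\QSym$ is defined
by evaluating $f$ on the ordered alphabet $x_1<x_2<\cdots<y_1<y_2<\cdots$ and
writing the result as $\sum f_{(1)}(x)f_{(2)}(y)$.\footnote{For $f=M_\alpha$,
this gives the deconcatenation formula used in \cite{Gri}.} The algebra
$\NSym$ is the graded dual of $\QSym$, with product determined by
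$(gg',f)=\sum(g,f_{(1)})(g',f_{(2)})$. Its \emph{ribbon basis} $(R_\alpha)$ is
dual to $(F_\alpha)$. For $g\in\NSym$, the \emph{skewing operator} $g^\perp$
on $\QSym$ is defined by $(g',g^\perp f)=(gg',f)$ for all $g'\in\NSym$.

\begin{lemma}\label{lem.skew}
Let $\beta,\gamma\in\Comp$ and $n=|\beta|$. If $\gamma=\beta^{\leq r}$ for
some $r\in\{0,\ldots,n\}$, then $R_\gamma^\perp F_\beta=F_{\beta^{>r}}$.
Otherwise, $R_\gamma^\perp F_\beta=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.skew}]
A weakly increasing sequence of $n$ letters of the above alphabet consists of
some number $r$ of $x$'s followed by $n-r$ $y$'s, and the step from an $x$ to
a $y$ is automatically strict. Hence \eqref{eq.F} gives
$\Delta F_\beta=\sum_{r=0}^nF_{\beta^{\leq r}}\otimes F_{\beta^{>r}}$. Thus
every $g\in\NSym$ satisfies
\[
(g,R_\gamma^\perp F_\beta)=(R_\gamma g,F_\beta)
=\sum_{r=0}^n(R_\gamma,F_{\beta^{\leq r}})\,(g,F_{\beta^{>r}}).
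\]
The first factor is $1$ if $\gamma=\beta^{\leq r}$ (which forces $r=|\gamma|$)
and $0$ otherwise.
\end{proof}

\section{The restricted product $\prec$ and dual immaculate functions}
\label{sect.dualimm}

For a monomial $\mathfrak m$, let $\min\mathfrak m$ be the least $i$ such that
$x_i$ divides $\mathfrak m$, with $\min1=\infty$.

\begin{definition}[{\cite[Definition 3.1]{Gri}}]\label{def.prec}
For power series $p=\sum_{\mathfrak m}p_{\mathfrak m}\mathfrak m$ and
$q=\sum_{\mathfrak n}q_{\mathfrak n}\mathfrak n$, set
\[
p\prec q=\sum_{\min\mathfrak m<\min\mathfrak n}
p_{\mathfrak m}q_{\mathfrak n}\,\mathfrak m\mathfrak n .
\]
\end{definition}

The rest of this section is needed only to deduce Zabrocki's conjecture from
the main theorem. It condenses the argument of
\cite[Proposition 4.4 and Corollary 4.6]{Gri}.

\begin{definition}
An \emph{immaculate tableau} of shape $\alpha=(\alpha_1,\ldots,\alpha_\ell)$
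is a left-justified array of positive integers, with $\alpha_i$ entries in the
$i$-th row from the top, whose rows weakly increase to the right and whose
first column strictly increases downwards. Let $K_{\alpha,\beta}$ count those
whose entries are $\beta_1$ ones, $\beta_2$ twos, and so on. The \emph{dual
immaculate function} of $\alpha$ is\footnote{This is the definition adopted in
\cite{Gri}. The basis dual to the immaculate basis has this expansion by
\cite[Propositions 3.15 and 3.36]{BBSSZ}.}
\[
\DI_\alpha=\sum_{\beta\in\Comp;\ |\beta|=|\alpha|}K_{\alpha,\beta}M_\beta .
\]
\end{definition}

\begin{proposition}\label{prop.row}
If $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ is a nonempty composition, then
$\DI_\alpha=h_{\alpha_1}\prec\DI_{(\alpha_2,\ldots,\alpha_\ell)}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.row}]
For a tableau $T$, let $x_T$ be the product of the $x_i$ over all entries $i$
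of $T$, with multiplicity. Whether an array is immaculate is unaffected by
relabelling its values $1,\ldots,p$ as $i_1<\cdots<i_p$. Hence
$\DI_\alpha=\sum_Tx_T$, summed over all immaculate tableaux of shape $\alpha$,
and likewise for any other shape.

The top left entry of a nonempty immaculate tableau is its smallest entry.
Thus an immaculate tableau of shape $\alpha$ amounts to a top row
$a_1\leq\cdots\leq a_{\alpha_1}$ together with an immaculate tableau $U$ of
shape $(\alpha_2,\ldots,\alpha_\ell)$ such that $a_1<\min x_U$. This is the
condition in Definition~\ref{def.prec}.
\end{proof}

\section{A telescoping sum for $h_m\prec{}$}\label{sect.main}

\begin{theorem}[Grinberg]\label{thm.main}
For every $m\geq1$ and every $f\in\QSym$, we have
\begin{equation}\label{eq.main}
h_m\prec f=\sum_{\alpha\in\Comp}(-1)^{|\alpha|}
F_{\alpha\odot(m)}R_{\omega(\alpha)}^\perp f,
\end{equation}
where only finitely many addends are nonzero.
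\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By linearity, we may take $f=F_\beta$. Let $n=|\beta|$. By
Lemma~\ref{lem.skew}, only the compositions $\alpha=\omega(\beta^{\leq r})$
contribute to the right hand side of \eqref{eq.main}, which therefore equals
\begin{equation}\label{eq.sum}
\sum_{r=0}^n(-1)^rF_{\omega(\beta^{\leq r})\odot(m)}\,F_{\beta^{>r}} .
\end{equation}

Consider the pairs $(a,b)$ of tuples of positive integers in which
$a=(a_1\leq\cdots\leq a_m)$ is weakly increasing and $b=(b_1,\ldots,b_n)$ is
arbitrary. Give such a pair the weight
$x_{a_1}\cdots x_{a_m}x_{b_1}\cdots x_{b_n}$. For $0\leq j<n$, let $C_j$ be
the condition
\[
\begin{cases}
a_1<b_1, & \text{if }j=0;\\
b_j<b_{j+1}, & \text{if }j\in D(\beta);\\
b_j\leq b_{j+1}, & \text{otherwise.}
\end{cases}
\]
For $0\leq r\leq n$, let $G_r$ be the total weight of the pairs that violate
all $C_j$ with $j<r$ and satisfy all $C_j$ with $j\geq r$. Put $G_{n+1}=0$.
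The definitions of $F_\beta$ and $\prec$ give $G_0=h_m\prec F_\beta$.

A pair violates all $C_j$ with $j<r$ if and only if
\[
b_r\leq\cdots\leq b_1\leq a_1\leq\cdots\leq a_m,
\qquad\text{with }b_{j+1}<b_j\text{ for }j\in[r-1]\setminus D(\beta).
\]
Since $b_{j+1}$ is the $(r-j)$-th term of this chain, these are the
inequalities that define $F_{\omega(\beta^{\leq r})\odot(m)}$. The conditions
$C_j$ with $j>r$ involve only the remaining entries $b_{r+1},\ldots,b_n$, and
are the inequalities that define $F_{\beta^{>r}}$. So the product of these two
functions is the total weight of the pairs that violate all $C_j$ with $j<r$
and satisfy all $C_j$ with $j>r$. Sorting these pairs by whether $C_r$ holds,
we get
\begin{equation}\label{eq.key}
F_{\omega(\beta^{\leq r})\odot(m)}\,F_{\beta^{>r}}=G_r+G_{r+1}.
\end{equation}
(For $r=n$ there is no condition $C_r$, and the product is $G_n$, as
claimed.) Hence \eqref{eq.sum} telescopes to $G_0=h_m\prec F_\beta$.
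\end{proof}

\begin{example}
Let $m=2$ and $\beta=(2)$. Then $G_0$, $G_1$ and $G_2$ are the total weights
of the pairs with $a_1\leq a_2$ and, respectively,
\[
a_1<b_1\leq b_2,\qquad a_1\geq b_1\leq b_2,\qquad a_1\geq b_1>b_2 .
\]
We have $F_{(2)}F_{(2)}=G_0+G_1$, $F_{(3)}F_{(1)}=G_1+G_2$ and
$F_{(1,3)}=G_2$. Therefore
\[
\DI_{(2,2)}=h_2\prec F_{(2)}=F_{(2)}F_{(2)}-F_{(3)}F_{(1)}+F_{(1,3)}.
\]
\end{example}

\begin{corollary}[Zabrocki's conjecture]\label{cor.zab}
For $m\geq1$, let $\W_m:\QSym\to\QSym$ send $f$ to the right hand side of
\eqref{eq.main}. For each composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$,
we have
\[
\DI_\alpha=(\W_{\alpha_1}\circ\W_{\alpha_2}\circ\cdots\circ
\W_{\alpha_\ell})(1).
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor.zab}]
We have $\DI_\varnothing=1$. For $\ell>0$, Proposition~\ref{prop.row} and
Theorem~\ref{thm.main} give
$\DI_\alpha=\W_{\alpha_1}\DI_{(\alpha_2,\ldots,\alpha_\ell)}$. Now induct
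on $\ell$.
\end{proof}

\section{Epilogue}\label{sect.epi}

The proof of Theorem~\ref{thm.main} gives three further statements.

First, the cancellation never changes the tuple $a$, so it is valid for each
fixed $a$. Let $q\ast p$ be the part of the product $qp$ in which no index of
a variable taken from $q$ exceeds an index of a variable taken from $p$; this
is the second restricted product of \cite{Gri}. Fixing $a$ replaces $h_m$ by
the monomial $p=x_{a_1}\cdots x_{a_m}$, and $F_{\alpha\odot(m)}$ by
$F_\alpha\ast p$. Summing over monomials with arbitrary coefficients, we find
that
\[
p\prec f=\sum_{\alpha\in\Comp}(-1)^{|\alpha|}(F_\alpha\ast p)\,
R_{\omega(\alpha)}^\perp f
\]
for every $f\in\QSym$ and every power series $p$ with constant term $0$. This
contains \cite[Lemma 5.4]{Gri}.

Second, \eqref{eq.key} gives the error made by truncating $\W_m$. For
$0\leq s\leq n=|\beta|$, we have
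\[
\sum_{|\alpha|\leq s}(-1)^{|\alpha|}F_{\alpha\odot(m)}
R_{\omega(\alpha)}^\perp F_\beta=(h_m\prec F_\beta)+(-1)^sG_{s+1}.
\]
Over $\mathbb Z$, the truncations are thus alternately upper and lower bounds
for $h_m\prec F_\beta$, coefficient by coefficient.

Third, let $n>0$, and delete the tuple $a$ and the condition $C_0$ from the
proof. Define $G_1,\ldots,G_{n+1}$ as before, but put $G_0=0$. The same
sorting gives $F_{\omega(\beta^{\leq r})}F_{\beta^{>r}}=G_r+G_{r+1}$, whence
\[
\sum_{r=0}^n(-1)^rF_{\omega(\beta^{\leq r})}F_{\beta^{>r}}=0 .
\]
The antipode $S$ of $\QSym$ is determined by $S(1)=1$ and the equalities
$\sum_rS(F_{\beta^{\leq r}})F_{\beta^{>r}}=0$ for $\beta\neq\varnothing$. So we
recover the well-known formula $S(F_\beta)=(-1)^{|\beta|}F_{\omega(\beta)}$;
see \cite{BS,Gri2} for earlier combinatorial proofs of it. This formula is an
input to the proof in \cite{Gri}, and the argument just given for it differs
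from the whole proof of Theorem~\ref{thm.main} only by the tuple $a$ and the
single inequality $C_0$.

\end{document}
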